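# EDGEWORTH EXPANSIONS FOR STUDENTIZED STATISTICS OVER THE WHOLE RANGE OF BANDWIDTHS

Claude

*Autonomous unpublished manuscript*

We establish Edgeworth expansions of every order for smooth functions of the mean of a weakly dependent process, studentized by a lag-window estimator with bandwidth $\ell$. With $p>2$ moments the error is $O(n^{-(p-2)/2+\delta})$ for every $\delta>0$. The exponent is optimal and does not depend on $\ell$. The Cramér condition that Götze and Hipp impose on the unstudentized sum suffices, and no such condition is placed on the variance estimator. The bandwidth may be proportional to the sample size $n$, so fixed-$b$ and self-normalized statistics are covered without Gaussianity. For processes driven by independent innovations, the expansions hold when $\ell/\log n\to\infty$ and can fail when $\ell=O(\log n)$.

**1. Introduction.** Tests and confidence intervals for a time series are usually built from an estimator divided by an estimate of its long-run standard deviation. Edgeworth expansions (EEs) for this ratio are the main tool for comparing such procedures. For unstudentized sums, EEs of every order have been available since Götze and Hipp (1983), hereafter [GH]. This paper shows that conditions of the same kind suffice for the studentized statistic.

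To describe the problem, let $\{X_j\}$ be a stationary $\mathbb R^d$-valued sequence with mean $\mu$, and let $H:\mathbb R^d\to\mathbb R$ have gradient $h$. Given a kernel $K$ and a bandwidth $\ell=\ell_n$, put $b=n/\ell$ and

$$\hat\Sigma_n=\frac1n\sum_{i,j=1}^nK\Big(\frac{i-j}{\ell}\Big)(X_i-\bar X_n)(X_j-\bar X_n)',\qquad
T_n=\frac{\sqrt n\,\{H(\bar X_n)-H(\mu)\}}{\max\{h(\bar X_n)'\hat\Sigma_nh(\bar X_n),\,n^{-1}\}^{1/2}}.\tag{1.1}$$

The general-order theory for $T_n$ is due to Lahiri (2010), hereafter [L]. His Theorem 3.1 gives an EE with error $O(b^{-(s-2)/2}(\log n)^{-2})$ for $\kappa\log n<\ell<\kappa^{-1}n^{1/2-\kappa}$. It requires more than $s$ moments of block variables that are quadratic in the data, and a conditional Cramér condition on these variables. The proof expands the joint law of $\bar X_n$ and the normalized $\hat\Sigma_n$. Since $\hat\Sigma_n$ behaves like a mean of $b$ terms, the accuracy is governed by $b$ rather than $n$.

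We improve on this in three ways.

1. With more than $s$ moments of $X_1$, the error is $o(n^{-(s-2)/2})$ at every admissible bandwidth. For example, at $\ell\asymp n^{1/3}$, an error $o(n^{-1})$ needs just over four moments. The sufficient condition in [L] asks for more than twelve.
2. The Cramér and nondegeneracy conditions on the quadratic block variables are removed.
3. The bandwidth may be any fixed fraction of $n$, and $\ell=n$ is allowed for the Bartlett and Parzen kernels.

We also show by example that, without a further hypothesis, the range cannot be extended down to $\ell=O(\log n)$.

The argument avoids a joint expansion on the scale $b^{-1/2}$. As functions of the variables $X_j/\sqrt n$, both $\sqrt n\bar X_n$ and $\hat\Sigma_n$ have partial derivatives of order one, whatever the bandwidth. This gives an expansion in powers of $n^{-1/2}$ around the Gaussian process with the same covariances. To control high frequencies we take finite differences of the lag weights until they are nearly constant. The Cramér condition for the plain sum then applies to the quadratic form.

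Section 2 states the assumptions and Section 3 the main results. Section 4 gives the two estimates of characteristic functions on which they rest, and Section 5 contains the proofs. We end this section with a review of earlier work.

Hall (1987) expanded Student's statistic under minimal moment conditions for independent data. Under dependence, second-order EEs were obtained by Götze and Künsch (1996) and Lahiri (1996), and third-order EEs for Gaussian series by Velasco and Robinson (2001). For the fixed-$b$ tests of Kiefer and Vogelsang (2005), in which $\ell/n$ is constant, Jansson (2004), Sun, Phillips and Jin (2008) and Zhang and Shao (2013) obtained errors of order $n^{-1}$, or nearly so, in the Gaussian location model. Gonçalves and Vogelsang (2011) gave an upper bound for non-Gaussian linear processes. Recently Jirak (2025), Cai, Lu and Zhang (2026) and Jirak and Wu (2026) proved Berry–Esseen bounds of order $n^{-1/2}$ for studentized sums. These need weaker dependence assumptions than ours and no Cramér condition, but do not give higher-order terms.

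Several of our tools are borrowed. Expansions through derivatives of a Gaussian functional appear in Götze (1985). Lemma 5.4 is a cumulant expansion of the type in Barbour (1986) and, for correlated variables, Erdős, Krüger and Schröder (2019). The symmetrization of quadratic forms follows Götze (1979), the differencing is in the manner of van der Corput, and the treatment of a small quadratic part follows Bickel, Götze and van Zwet (1986). Bloznelis and Götze (2022) showed that Cramér's condition on the linear part does not suffice for general symmetric statistics, and our counterexample is in the same spirit.

**2. Theoretical framework and assumptions.** Let $\{\varepsilon_j\}_{j\in\mathbb Z}$ be a stationary sequence in a Polish space, and let $X_j$ be a fixed measurable function of $(\varepsilon_{j+k})_{k\in\mathbb Z}$. Put $\mathcal D_i^j=\sigma\langle\varepsilon_i,\dots,\varepsilon_j\rangle$, $\Sigma_\infty=\sum_k\operatorname{Cov}(X_0,X_k)$ and $\iota=\sqrt{-1}$.

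Let $\pi_m$ be the conditional law of $\varepsilon_0$ given $\{\varepsilon_j:0<|j|\le m\}$, for $1\le m\le\infty$. Replace $\varepsilon_0$ by a conditionally independent draw $\varepsilon_0^\circ$ from $\pi_\infty$, call the resulting process $X^\circ$, and set

$$\Delta=\sum_{j\in\mathbb Z}(X_j^\circ-X_j).$$

The series converges under (C.2) below. Fix $p>2$, let $s$ be the largest integer less than $p$, and let $\kappa\in(0,1)$ be a constant.

ASSUMPTIONS.

(C.1) $E\|X_0\|^p<\infty$ and $\Sigma_\infty$ is nonsingular. The function $H$ is $C^s$ near $\mu$, and $h(\mu)\ne0$.

(C.2) $E\|X_0-E(X_0\mid\mathcal D_{-m}^m)\|\le\kappa^{-1}e^{-\kappa m}$ for all $m$.

(C.3) The strong mixing coefficients satisfy $\alpha(\mathcal D_{-\infty}^0,\mathcal D_m^\infty)\le\kappa^{-1}e^{-\kappa m}$.

(C.4) $E\|\pi_\infty-\pi_m\|_{TV}\le\kappa^{-1}e^{-\kappa m}$.

(C.5) $\limsup_{\|t\|\to\infty}|Ee^{\iota t'\Delta}|<1$.

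(C.6) $K$ is even, vanishes outside $[-1,1]$, and is continuous at $0$ with $K(0)=1$. The interval $[-1,1]$ splits into finitely many intervals, inside each of which $K$ agrees with a function analytic on the closure.

Let $z_*\in[0,1]$ be the smallest nonnegative point at which the left and right analytic pieces of $K$ are different functions. Such a point exists because $K$ has compact support.

(C.7) $\ell\le n$, $z_*\ell\le(1-\kappa)n$, and one of the following holds:

- (a) $\ell/(\log n)^2\to\infty$;
- (b) $\ell/\log n\to\infty$, and (C.3) holds for the $\beta$-mixing coefficients;
- (c) $\ell\to\infty$, and $\{X_j\}$ is a linear process as in Proposition 2.1.

Conditions (C.2)–(C.4) correspond to (A.3)–(A.5) of [L]. In particular, (C.4) follows from (A.5) for a block of two sites by disintegration. If the $\varepsilon_j$ are independent, then (C.3), (C.4) and the mixing requirement in (b) are automatic.

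The Cramér condition of [GH] states that

$$E\Big|E\Big\{\exp\Big(\iota t'\sum_{|j|\le k}X_j\Big)\,\Big|\,\varepsilon_j,\ j\ne0\Big\}\Big|\le1-\kappa\qquad\text{for }k>\kappa^{-1},\ \|t\|\ge\kappa.$$

Squaring the inner modulus and letting $k\to\infty$ gives (C.5). Götze and Hipp (1994) verify their condition for many time series models.

Condition (C.6) covers the rectangular, Bartlett, Parzen, Tukey–Hanning and trapezoidal flat-top kernels. The Bartlett and Parzen kernels have $z_*=0$.

PROPOSITION 2.1. *Let $X_j=\mu+\sum_kA_k\varepsilon_{j-k}$, where the $\varepsilon_j$ are i.i.d. and centered in $\mathbb R^d$, have $p$ moments and satisfy Cramér's condition. Suppose $\|A_k\|$ decays exponentially and $A_\infty=\sum_kA_k$ is nonsingular. Then $\Sigma_\infty$ is nonsingular and* (C.2)–(C.5) *hold.*

Indeed, $\Delta=A_\infty(\varepsilon_0^\circ-\varepsilon_0)$, and the other assertions are immediate. Proposition 2.1 of [L] requires an absolutely continuous component.

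Our assumptions do not contain those of [L] in every respect. That paper allows general arrays of weights, nonstationary auxiliary $\sigma$-fields, and all bandwidths down to $\kappa\log n$. Its condition (A.6) frees a growing block of sites, and so does not formally imply (C.5).

**3. Main results.**

3.1. *Definition of the EE.* Let $W=(K((i-j)/\ell))_{i,j\le n}$, $\Pi=I-\mathbf 1\mathbf 1'/n$ and $M=\Pi W\Pi$. For $x=(x_1,\dots,x_n)\in(\mathbb R^d)^n$, put

$$S(x)=\sum_jx_j,\qquad Q(x)=\sum_{i,j}M_{ij}x_ix_j',\qquad Y(x)=(S(x),Q(x)).$$

At $x_j=(X_j-\mu)/\sqrt n$ we have $Y=(\sqrt n(\bar X_n-\mu),\hat\Sigma_n)$. Let $T^*$ be the function of $Y$ given by (1.1), with $H$ replaced by its Taylor polynomial of degree $s-1$ at $\mu$.

Let $G$ be the centered Gaussian vector with the covariances of $((X_j-\mu)/\sqrt n)_{j\le n}$. By Lemma 5.3 it has a density $\varphi_n$. Index the $nd$ scalar coordinates by $i_1,i_2,\dots$, let $\chi(i_1,\dots,i_r)$ be the joint cumulants of $((X_j-\mu)/\sqrt n)_{j\le n}$, and define differential operators by

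$$\mathcal K_r=\frac1{r!}\sum_{i_1,\dots,i_r}\chi(i_1,\dots,i_r)\,\partial_{i_1}\cdots\partial_{i_r},\qquad
\exp\Big(\sum_{r=3}^sz^{r-2}\mathcal K_r\Big)=\sum_{j\ge0}z^j\mathcal P_j.$$

Put $\mathcal P=\sum_{j=0}^{s-2}\mathcal P_j$. The EE for $T_n$ is

$$\Psi_n(u)=\sum_{j=0}^{s-2}\Psi_{j,n}(u),\qquad \Psi_{j,n}(u)=\int_{\{T^*\le u\}}\mathcal P_j(-\partial)\varphi_n(x)\,dx.\tag{3.1}$$

Thus $\Psi_{0,n}$ is the distribution function of $T^*$ for Gaussian data.

3.2. *Validity of the EE.*

THEOREM 3.1. *Under* (C.1)–(C.7)*, for every $\delta>0$,*

$$\sup_{u\in\mathbb R}|P(T_n\le u)-\Psi_n(u)|=O(n^{-(p-2)/2+\delta}).$$

Since $p>s$, the error is $o(n^{-(s-2)/2})$. If $b$ grows at least like a power of $n$, the expansion takes the familiar form. Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put

$$e_n^2=\frac{h(\mu)'\operatorname{Cov}(\sqrt n\bar X_n)h(\mu)}{h(\mu)'(E\hat\Sigma_n)h(\mu)}.$$

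THEOREM 3.2. *Assume* (C.1)–(C.7) *and $\ell\le n^{1-\kappa}$. There are polynomials $p_{j,n}$ of bounded degree, with bounded coefficients, such that for every $\delta>0$,*

$$\sup_u\Big|P(T_n\le e_nu)-\Phi(u)-\Big\{b^{-1}p_{0,n}(u)+\sum_{j=1}^{s-2}n^{-j/2}p_{j,n}(u)\Big\}\phi(u)\Big|=O(n^{-(p-2)/2+\delta}).$$

*The polynomial $p_{j,n}$ is odd for even $j$ and even for odd $j$.*

The proof gives the polynomials by a finite Gaussian calculation. The next result applies also when $\ell\asymp n$. Let $T_n^G$ denote (1.1) for the Gaussian process with the same mean and covariances as $\{X_j\}$.

THEOREM 3.3. *Assume* (C.1)–(C.7)*, with $H$ linear and $K$ positive semidefinite. Then $\sup_u|\Psi_{j,n}(u)|=O(n^{-j/2})$ for $j\le s-2$. If $p>4$, then*

$$\sup_{u\ge0}|P(|T_n|\le u)-P(|T_n^G|\le u)|=O(n^{-1}).$$

Hence an $O(n^{-1})$ bound on the size error of a two-sided fixed-$b$ test in the Gaussian location model carries over to non-Gaussian data, whenever its hypotheses and ours are both met.

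REMARK 3.1. The exponent $(p-2)/2$ cannot be increased. Take $H(x)=x$ and i.i.d. Pareto variables with a noninteger index $a>p$ close to $p$. The event $\{T_n\le0\}$ is $\{\bar X_n\le\mu\}$. The logarithm of the characteristic function of $X_1$ contains a nonzero real multiple of $(-\iota t)^a$. By Fourier inversion, this contributes to $P(T_n\le0)$ a nonzero multiple of $\sin(\pi a/2)\,n^{-(a-2)/2}$, which is absent from $\Psi_n(0)$.

3.3. *The smallest admissible bandwidth.* One might expect (C.1)–(C.6) to suffice for every $\ell\to\infty$, as they do for linear processes. This is false.

THEOREM 3.4. *Let $d=1$, $H(x)=x$, $K=\mathbb 1_{[-1,1]}$, $\ell\to\infty$ and $\ell=O(\log n)$. There are a bounded process, driven by i.i.d. $\varepsilon_j$ and satisfying* (C.1)–(C.5) *for every $p$, and a constant $B_0$, such that*

$$\limsup_{n\to\infty}n^{B_0}\sup_u|P(T_n\le u)-F_n(u)|>0$$

*for any functions $F_n$ with Lipschitz constants at most $n$.*

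The conclusion of Theorem 3.2 therefore fails for this process when $p$ is large, so the threshold in (C.7)(b) is sharp. We do not know whether $(\log n)^2$ in (C.7)(a) can be lowered.

**4. Characteristic functions of the mean and the variance estimator.** Fix $0<\eta<1/2-1/p$ and a sequence $\omega_n\to\infty$ with $\omega_n\le(\log n)^{1/2}$. Put $m=\lceil\omega_n\log n\rceil$. Put $m_1=\lceil\omega_nm^2\rceil$ under (C.7)(a), and $m_1=10m$ under (b) or (c). Under (a) or (b), let $\omega_n$ grow so slowly that $\ell/m_1\to\infty$. Under (c), this holds whenever $\ell>(\log n)^2$.

Let $\sqrt n\,\xi_j$ be the projection of $E(X_j-\mu\mid\mathcal D_{j-m}^{j+m})$ onto the ball of radius $n^{1/2-\eta}$, and let $\xi=(\xi_1,\dots,\xi_n)$. For $t=(t_1,t_2)$, with $t_1\in\mathbb R^d$ and $t_2$ a symmetric matrix, set

$$F_t(x)=t_1'S(x)+\operatorname{tr}(t_2Q(x)).$$

Let $\nu_1$ and $\nu_0$ be the laws of $Y(\xi)$ and $Y(G)$. Let $\nu$ be the image under $Y$ of the signed measure $\mathcal P(-\partial)\varphi_n\,dx$. Their Fourier transforms are

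$$\hat\nu_1(t)=Ee^{\iota F_t(\xi)},\qquad\hat\nu_0(t)=Ee^{\iota F_t(G)},\qquad\hat\nu(t)=E(\mathcal Pe^{\iota F_t})(G).$$

A quantity is called *negligible* if it is $O(n^{-B})$ for every $B$.

THEOREM 4.1. *Assume* (C.1)–(C.3) *and* (C.6)*, and let $\delta>p\eta$. There is $\gamma_1>0$ such that $\hat\nu_1(t)-\hat\nu(t)=O(n^{1-p/2+\delta})$, uniformly in $\|t\|\le n^{\gamma_1}$.*

THEOREM 4.2. *Assume* (C.1)–(C.7)*, and fix $0<\gamma<\eta/10$ and $A>0$. Then $\hat\nu_1,\hat\nu_0$ and $\hat\nu$ are negligible, uniformly over those $\|t\|\le n^A$ for which*

$$\|t_2\|\ge b^{1/2}n^\gamma,\qquad\text{or}\qquad\|t_1\|\ge n^{3\gamma}\ \text{ and }\ \|t_2\|\le n^{\eta/2}\|t_1\|.\tag{4.1}$$

**5. Proofs.**

5.1. *Notation and preliminaries.* We take $\mu=0$, write $C,c$ for positive constants independent of $n$, and assume that $n$ is large. Matrix norms are operator norms, and $\|\cdot\|_q$ is the $L^q$ norm. Note that

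$$M\mathbf 1=0,\qquad\operatorname{rank}(M-W)\le2,\qquad|M_{ij}|\le C(\mathbb 1\{|i-j|\le\ell\}+b^{-1}).\tag{5.1}$$

Define two norms on $(\mathbb R^d)^n$:

$$\|x\|_*=\sup_{|z|=1}\Big\|\sum_jz^jx_j\Big\|,\qquad[x]=\max\Big\{\|x\|_*,\ \frac{\max_i\|(Mx)_i\|}{b^{-1/2}+n^{-\eta}}\Big\}.$$

As $K$ has bounded variation, $\sum_kK(k/\ell)z^k=O(\min\{\ell,|1-z|^{-1}\})$ on the unit circle. Also $\|\Pi x\|_*\le2\|x\|_*$. Parseval's identity gives

$$\Big\|\sum_{i,j}M_{ij}x_iy_j'\Big\|\le C\log n\,\|x\|_*\|y\|_*.\tag{5.2}$$

Write $\tilde{\mathcal K}_r$ for $\mathcal K_r$ formed from the cumulants of $\xi$. For an operator $\mathcal K$, let $|\mathcal K|$ be the sum of the absolute values of its coefficients.

LEMMA 5.1. *For $r\le s$, $|\mathcal K_r|=O(n^{1-r/2})$ and $|\tilde{\mathcal K}_r-\mathcal K_r|=O(n^{1-p/2+p\eta})$. For fixed $r>s$, $|\tilde{\mathcal K}_r|=O(n^{1-p/2+p\eta})$.*

PROOF. By (C.2), (C.3) and Davydov's inequality, a cumulant of $\{X_j\}$ of order $r<p$ is $O(e^{-ck})$ if its ordered times have a gap $k$. This gives the first bound. Cumulants of $\xi$ with a gap exceeding $3m$ are negligible, so only $O(nm^{r-1})$ index sets matter in the other two.

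Let $\lambda=n^{1/2-\eta}$. By Hölder's inequality, truncation at $\lambda$ changes a mixed moment of order $r<p$ by $O(\lambda^{r-p})$. A truncated moment of order $r\ge p$ is $O(\lambda^{r-p})$. Conditioning on $\mathcal D_{j-m}^{j+m}$ changes moments of order $r<p$ negligibly. Multiplying by $n^{1-r/2}m^{r-1}$ completes the proof. $\square$

LEMMA 5.2. *For all fixed $q$ and $\gamma>0$, $E[\xi]^q=O(n^\gamma)$. In particular, $P([\xi]>n^\gamma)$ is negligible. The same holds for the $\|\cdot\|_*$ norm of the restriction of $\xi$ to an interval, and with $\sqrt n\,\xi$ replaced by a centered stationary Gaussian sequence with bounded spectral density.*

PROOF. Let $|a_j|\le1$ and let $q$ be even. Split $\sum a_j(\xi_j-E\xi_j)$ into residue classes modulo $3m$. Within a class, (C.3) shows that the $q$th moment differs negligibly from that of independent summands. Rosenthal's inequality then bounds the $L^q$ norm of the whole sum by

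$$Cm\Big\{\Big(n^{-1}\sum|a_j|^2\Big)^{1/2}+n^{-\eta}\Big\}.$$

Apply this to $a_j=z^j$ on a grid of $Cn$ points of the circle, which controls the supremum, and to the rows of $M$. Since $q$ is arbitrary, the maxima cost an arbitrarily small power of $n$. Finally, $\|E\xi\|_*=O(1)$ by Lemma 5.1, and $ME\xi=0$. In the Gaussian case the moment bound is immediate. $\square$

LEMMA 5.3. *There is a real polynomial $q$ with $q(1)\ne0$ such that $G=G_1+G_2$, where $G_1,G_2$ are independent, $\sqrt nG_1$ is the moving average of standard normal vectors with coefficients those of $q$, and $\sqrt nG_2$ is stationary Gaussian with bounded spectral density. Moreover, $\|\operatorname{Cov}(G)^{-1}\|\le n^C$. Consequently,*

$$|\nu|(f)\le n^C\nu_0(f^2)^{1/2}\qquad\text{for all }f\ge0.\tag{5.3}$$

PROOF. The matrix $\mathsf f(z)=\sum_k\operatorname{Cov}(X_0,X_k)z^k$ is analytic near the unit circle, and $\det\mathsf f(1)\ne0$. So $\det\mathsf f$ has finitely many zeros on the circle, each of finite order. Hence $\mathsf f(z)\ge|q(z)|^2I$ there, for a suitable $q$. This gives the decomposition.

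For $\hat a(z)=\sum_{j\le n}a_jz^j$ we have $\|\hat a(z)\|^2\le n\|a\|^2$. Arcs of total normalized length $1/(2n)$ around the zeros of $q$ thus carry at most half of $\int\|\hat a\|^2$. Off these arcs, $|q|\ge n^{-C}$. Therefore $\operatorname{Var}(a'G)\ge n^{-C}\|a\|^2$. It follows that $\mathcal P(-\partial)\varphi_n/\varphi_n$ has $L^2(\varphi_n)$ norm at most $n^C$, and (5.3) is the Cauchy–Schwarz inequality. $\square$

5.2. *Proofs of the results from Section 4.* In the next lemma, indices refer to scalar coordinates, and $G$ is independent of $\xi$.

LEMMA 5.4. *Fix an integer $R$ and a multi-index $\beta$. Let $\gamma_1\le\eta/20$, $\|t\|\le n^{\gamma_1}$, $0\le\tau\le1$ and $g(x)=(\partial^\beta e^{\iota F_t})(\sqrt\tau x+\sqrt{1-\tau}\,G)$. Then*

$$E\xi_ig(\xi)=\sum_{r=0}^R\frac1{r!}\sum_{j_1,\dots,j_r}\operatorname{cum}(\xi_i,\xi_{j_1},\dots,\xi_{j_r})\,E\partial_{j_1}\cdots\partial_{j_r}g(\xi)+O(n^{-R\eta/2+C\gamma_1}),$$

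*where $C$ depends only on $R$ and $|\beta|$.*

PROOF. We have

$$|\partial^\alpha e^{\iota F_t}(x)|\le C\{n^{\gamma_1}(1+\max_i\|(Mx)_i\|)\}^{|\alpha|}.\tag{5.4}$$

Put $m_2=\lceil n^{\eta/2}\rceil$. Let $\mathcal N$ be the coordinates within time distance $(R+1)m_2$ of $i$. Divide those at positive distance into $R+1$ shells of width $m_2$. Any $R$ coordinates miss a shell. Hence, by (C.3), cumulants with an index outside $\mathcal N$ are negligible. Drop them, and let $\mathcal R(g)$ be the difference between the left side and the remaining sum.

Expand $g$ to order $R$ in the variables of $\mathcal N$, about zero. We have $\sum_{j\in\mathcal N}|\xi_j|\le Cn^{-\eta/2}$, and the absolute cumulants with $r$ further indices in $\mathcal N$ sum to at most $Cn^{-r\eta/2}$. By (5.4) and Lemma 5.2, the Taylor remainder contributes $O(n^{-R\eta/2+C\gamma_1})$ to $\mathcal R(g)$.

Each term of the Taylor polynomial misses a shell. It is therefore a product $g_1g_2$, where $g_1$ is a monomial in the variables inside that shell and $g_2$ depends on those beyond it. Cumulants linking the two regions are negligible. We claim that $g_2(\xi)$ has negligible covariance with every monomial of bounded degree in the inner variables. Granted this, $\mathcal R(g_1g_2)$ differs negligibly from $Eg_2(\xi)\,\mathcal R(g_1)$, and $\mathcal R(g_1)=0$ by the moment–cumulant formula.

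To prove the claim, condition on $G$. Let $\xi^-$ and $\xi^+$ be the parts of $\xi$ to the left and right of $\mathcal N$. Then $g_2(\xi)$ is a polynomial of bounded degree times

$$\exp\{\iota F^-(\xi^-)+\iota F^+(\xi^+)+\iota F^0(\xi^-,\xi^+)\},$$

with $F^0$ bilinear. By Lemma 5.2 we may insert the indicators of $\|\xi^\pm\|_*\le n^{\gamma_1}$. Then $|F^0|\le Cn^{3\gamma_1}\log n$ by (5.2), so $e^{\iota F^0}$ may be replaced by its Taylor polynomial of degree $\lceil n^{4\gamma_1}\rceil$.

Now $g_2$ is a sum of products of a function of the left outer variables and a function of the right ones. Their supremum norms add up to at most $(1+\|G\|)^C\exp(Cn^{4\gamma_1}\log n)$. By (C.3), each product has covariance at most $e^{-cm_2}$ times its supremum norm with the inner monomial. Since $4\gamma_1<\eta/2$, the claim follows. $\square$

PROOF OF THEOREM 4.1. Put $\xi_\tau=\sqrt\tau\xi+\sqrt{1-\tau}\,G$ and choose $R\ge2p/\eta$. Let $f$ be a partial derivative of $e^{\iota F_t}$ of order at most $3s$. Lemma 5.4 and Gaussian integration by parts give

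$$\frac d{d\tau}Ef(\xi_\tau)=\sum_{r=1}^{R+1}(\tau^{r/2})'E\tilde{\mathcal K}_rf(\xi_\tau)-E\mathcal K_2f(\xi_\tau)+O(\tau^{-1/2}n^{1-p+C\gamma_1}).$$

By Lemma 5.1 and (5.4), this equals

$$\sum_{r=3}^s(\tau^{r/2})'E\mathcal K_rf(\xi_\tau)+O(\tau^{-1/2}n^{1-p/2+p\eta+C\gamma_1}).$$

Give $\mathcal K_r$ weight $r-2$, and let $\mathcal P^\tau$ be the part of weight at most $s-2$ of $\exp\{\sum_{r=3}^s(1-\tau^{r/2})\mathcal K_r\}$. The operator

$$\frac d{d\tau}\mathcal P^\tau+\sum_{r=3}^s(\tau^{r/2})'\mathcal K_r\mathcal P^\tau$$

contains only terms of weight at least $s-1$. Its coefficients therefore have absolute sum $O(n^{-(s-1)/2})=O(n^{1-p/2})$. Thus $E(\mathcal P^\tau e^{\iota F_t})(\xi_\tau)$ has derivative $O(\tau^{-1/2}n^{1-p/2+p\eta+C\gamma_1})$. Its values at $\tau=1$ and $\tau=0$ are $\hat\nu_1(t)$ and $\hat\nu(t)$. Integrate, and take $\gamma_1$ small. $\square$

The proof of Theorem 4.2 uses local resampling. Call a set of sites *separated* if its points are at least $m_1$ apart.

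LEMMA 5.5. *There is a symmetric random array $U=(U_j)_{|j|\le m}$, with sum $\bar U$, such that for each fixed $A$,*

$$\|U_j\|\le Ce^{-c|j|},\qquad\|\sin(v'\bar U/2)\|_2\ge c\min(1,\|v\|)\quad(\|v\|\le n^A).\tag{5.5}$$

*For each separated $I\subset(m,n-m]$ there are copies $U^a$, $a\in I$, of $U$, defined jointly with $\xi$, with the following properties. Let $u^a_{a+j}=U_j^a/\sqrt n$ for $|j|\le m$, with all other entries of $u^a$ zero.*

(i) *For every $J\subset I$, the law of $\xi+\sum_{a\in J}u^a$ differs negligibly from that of $\xi$ in total variation.*

(ii) *The $U^a$ can be coupled with independent copies of $U$ so that all differences are negligible, outside an event of negligible probability.*

PROOF. Redraw $\varepsilon_0$ from $\pi_{2m}$, and let $U^*$ be the resulting change in $\sqrt n\,\xi$. The old and new values are exchangeable given $\{\varepsilon_j:0<|j|\le2m\}$, so $U^*$ is symmetric. The projection is a contraction, so (C.2) gives $E\|U_j^*\|\le Ce^{-\kappa|j|}$. Put

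$$U=U^*\,\mathbb 1\{\|U_j^*\|\le C_1e^{-\kappa|j|/2}\text{ for all }j\}.$$

For large $C_1$, the probability that $U\ne U^*$ is as small as we wish. By (C.2) and (C.4), $\sum_jU_j^*$ can be coupled with $\Delta$ so that they differ negligibly with probability tending to one. Thus (C.5) gives the lower bound in (5.5) for $C\le\|v\|\le n^A$. For smaller $v$, use $|\sin kx|\le k|\sin x|$.

Perform the same operation at each $a\in I$, with independent randomization. Accept the new value only when the displayed indicator is one. Acceptance is symmetric in the old and new values, so a draw from $\pi_\infty$ would preserve the law of $\{\varepsilon_j\}$ exactly. By (C.4), a draw from $\pi_{2m}$ changes it by $O(e^{-2\kappa m})$. The operations use disjoint windows, and (i) follows.

Under $\beta$-mixing, (ii) follows by separating the windows one at a time. Otherwise, round the entries of $U^a$ to precision $e^{-m}$. The rounded array takes at most $e^{Cm^2}$ values. Its $\beta$-mixing coefficient with the later arrays is therefore at most $e^{Cm^2-\kappa(m_1-4m)}$, which is negligible. $\square$

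The next lemma transfers (5.5) from a sum to a bilinear form. We repeatedly use $|\sin(x+y)|\le|\sin x|+|\sin y|$.

LEMMA 5.6. *There is $c_0>0$ with the following property. Fix $A,\gamma'>0$, and let $\Theta$ be a symmetric matrix of norm one. Let $D$ be an integer and let $\Lambda/m_1\to\infty$. Let $v$ be analytic on $|z-D|\le\Lambda$ and real on the real axis, with*

$$|v(z)-v(D)|\le c_0\lambda,\qquad\lambda=|v(D)|\in(0,n^A].$$

*Then there are separated sets $\mathcal A\subset[0,\Lambda/4]$ and $\mathcal B\subset D+[0,\Lambda/4]$ such that, for independent copies $U^a,V^e$ of $U$, the variable*

$$\beta=\sum_{a\in\mathcal A,\,e\in\mathcal B}\ \sum_{i,j}v(e+j-a-i)\,(U_i^a)'\Theta V_j^e$$

*satisfies $\|\sin(\beta/2)\|_2\ge c\min(\lambda\Lambda/m_1,\,n^{-\gamma'})$.*

PROOF. Two applications of (5.5) give, for real $y$ bounded by a fixed power of $n$,

$$\|\sin(y\,\bar U'\Theta\bar V/2)\|_2\ge c\min(1,|y|).\tag{5.6}$$

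Let $\lambda_0$ be a small constant. If $\lambda<\lambda_0$, take $L=\min(\lfloor\lambda_0/\lambda\rfloor,\lfloor\Lambda/(4m_1)\rfloor)$ sites in each set. By symmetry, the $L^2$ summands indexed by $(a,e)$ are orthogonal. Each is bounded by $C\lambda$ and, for small $c_0$, has variance at least $c\lambda^2$. Hence $E\beta^2\ge c\lambda^2L^2$, and Khintchine's inequality gives $E\beta^4\le C\lambda^4L^4$. Since $\lambda L\le\lambda_0$, we obtain $\|\sin(\beta/2)\|_2\ge c\lambda L$, as required.

Suppose $\lambda\ge\lambda_0$. We use one site in each set. For a real sequence $w$, put $\nabla w(k)=w(k+1)-w(k)$ and

$$N_k(w)=\Big\|\sin\Big(\tfrac12\sum_{i,j}w(k+j-i)U_i'\Theta V_j\Big)\Big\|_2,\qquad
\mathsf M(w)=\max_{|k|\le2m}e^{-c_1|k|}|w(D+k)|.$$

Here $c_1$ is half the decay rate in (5.5). Since $|w(D+k)-w(D)|\le Ce^{c_1|k|}\mathsf M(\nabla w)$, it follows from (5.5) and (5.6) that

$$|w(D)|\ge\mathsf M(w)-C\mathsf M(\nabla w),\qquad N_D(w)\ge c\min(1,|w(D)|)-C\mathsf M(\nabla w).\tag{5.7}$$

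Choose a small constant $\vartheta$, and then $J\asymp\log n$ with $(\vartheta/2)^J\ge n^{-\gamma'}$. Cauchy's estimate gives

$$\mathsf M(\nabla^Jv)\le C\lambda(CJ/\Lambda)^J<\lambda_0\vartheta^J,$$

because $\Lambda/\log n\to\infty$. Also $\mathsf M(v)\ge\lambda_0$. So there is a largest $j<J$ with $\mathsf M(\nabla^jv)\ge\lambda_0\vartheta^j$, and then $\mathsf M(\nabla^{j+1}v)<\lambda_0\vartheta^{j+1}$. By (5.7), $N_D(\nabla^jv)\ge c\vartheta^j$. On the other hand, subadditivity gives

$$N_D(\nabla^jv)\le2^j\max_{0\le i\le j}N_{D+i}(v).$$

Take $\mathcal A=\{0\}$ and $\mathcal B=\{D+i\}$ for a maximizing $i$. $\square$

PROOF OF THEOREM 4.2. In Steps 1–3 we show that $Ee^{\iota F_t(\xi+y)}$ is negligible, uniformly in nonrandom $y$ with $[y]\le n^\gamma$.

*Step 1: reduction for $\|t_2\|\ge b^{1/2}n^\gamma$.* Let $\mathcal A_i,\mathcal B_i$, $i\le k$, be disjoint groups of sites with separated union. Let $\mathbf u_i$ and $\mathbf v_i$ be the sums of the $u^a$ over $\mathcal A_i$ and $\mathcal B_i$. Let $\sigma_i,\sigma_i',\sigma_i''$ be independent fair $\{0,1\}$ variables.

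By Lemma 5.5(i), we may replace $\xi$ by $\xi+\sum\sigma_i\mathbf u_i+\sum\sigma_i'\mathbf v_i$. The phase is then a function of $\sigma$, plus a function of $\sigma'$, plus $\sum\sigma_i\sigma_j'B_{ij}$, where

$$B_{ij}=2\sum_{a,e}M_{ae}\,\mathbf u_{i,a}'\,t_2\,\mathbf v_{j,e}.$$

The Cauchy–Schwarz inequality gives, up to a negligible error,

$$|Ee^{\iota F_t(\xi+y)}|^2\le E\prod_{i\le k}|\cos(\theta_i/2)|,\qquad\theta_i=\sum_j(\sigma_j'-\sigma_j'')B_{ij}.\tag{5.8}$$

By Lemma 5.5(ii), we may take the $U^a$ independent on the right.

Fix $B$. In Step 2 we choose the groups and write the relevant block of $M$ as $M^0+M^1+O(n^{-B})$. The matrix $M^1$ will have bounded rank and polynomially bounded entries. The quantities $B^0_{ij}$ formed from $M^0$ will satisfy

$$B_{ij}^0=0\quad(j>i),\qquad\sum_i\|\sin(B_{ii}^0/2)\|_2^2\ge n^c.\tag{5.9}$$

This suffices, as follows. The contribution of $M^1$ to $\theta_i$ has the form $z'\mathsf L(\mathbf u_i)$. Here $\mathsf L$ is a fixed linear map, and $z$ is a random vector of bounded dimension and polynomial size, common to all $i$. Up to an error $n^{-B}$, the product in (5.8) is at most the sum of its values over a nonrandom grid of $z$'s with polynomially many points.

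Fix such a $z$. The variables $\mathbf u_k,\mathbf v_k,\sigma_k',\sigma_k''$ now occur only in the last factor. Use $|\cos x|\le1-\frac12\sin^2x$ and $\sin^2x+\sin^2(x+w)\ge\frac12\sin^2w$, and average over $\sigma'_k-\sigma''_k$. This bounds the conditional expectation of the last factor by

$$1-\tfrac1{16}\|\sin(B^0_{kk}/2)\|_2^2.$$

Proceeding backwards gives $\exp(-n^c/16)$, which absorbs the size of the grid. Thus (5.8) is $O(n^{C-B})$, with $C$ independent of $B$.

*Step 2: choice of the groups.* Let $K_-$ and $K_+$ be the analytic pieces of $K$ to the left and right of $z_*$. Let $r\ge0$ be the order of vanishing of $K_--K_+$ at $z_*$. Put $\gamma_0=\gamma/(4r+4)$, $\gamma'=\gamma_0/4$ and $\Theta=t_2/\|t_2\|$. By (5.1), $M-W$ can always be included in $M^1$.

First suppose that $\ell\le n^{1-\gamma_0}$ and $\ell/m_1\to\infty$. Choose $z_0\in(0,1)$ near which $K$ is analytic and nonzero. Apply Lemma 5.6 with $D=\lfloor z_0\ell\rfloor$, $\Lambda=c\ell$ and $v(z)=2\|t_2\|K(z/\ell)/n$. Translate the pair $(\mathcal A,\mathcal B)$ by multiples of $4\ell$ to obtain $k\asymp b$ pairs. With $M^0=W$, different pairs do not interact. The sum in (5.9) is at least

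$$c\min\{\|t_2\|^2/(bm_1^2),\ bn^{-2\gamma'}\}\ge n^c.$$

Next suppose that $\ell>n^{1-\gamma_0}$. Put $\Lambda_0=\lfloor n^{1-3\gamma_0}\rfloor$ and $k=\lfloor n^{\gamma_0}\rfloor$. Apply Lemma 5.6 with

$$D=\lfloor z_*\ell\rfloor-\Lambda_0,\qquad\Lambda=c\Lambda_0,\qquad v(z)=2\|t_2\|(K_--K_+)(z/\ell)/n.$$

Let $(\mathcal A_i,\mathcal B_i)$ be the translate of $(\mathcal A,\mathcal B)$ by $4i\Lambda_0$. These sites are separated, and by (C.7) they lie in $(m,n-m]$. The lags from $\mathcal A_i$ to $\mathcal B_j$ exceed $z_*\ell$ for $j>i$ and fall below it for $j\le i$.

All these lags are within $C\ell n^{-\gamma_0}$ of $z_*\ell$. On this range, $K_+(\cdot/\ell)$ is within $n^{-B}$ of a polynomial of bounded degree, and a polynomial in the lag defines a matrix of bounded rank. Include it in $M^1$. Then $M^0$ has entries $0$ for $j>i$, and $K_--K_+$ for $j\le i$. Moreover,

$$\lambda\Lambda/m_1\ge c\|t_2\|n^{-3\gamma_0(r+1)}/m_1\ge1.$$

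So the sum in (5.9) is at least $cn^{\gamma_0-2\gamma'}$.

It remains to treat (C.7)(c) with $\ell\le(\log n)^2$. Here we replace Lemma 5.5 by a direct construction. Take $k\ge n/(\log n)^3$ pairs of adjacent sites $(a,a+1)$, spaced $4\ell+10m$ apart, and redraw both innovations independently. Let their increments be $\zeta,\tilde\zeta$. Accept a pair only if none of its four configurations causes truncation at times within $m+1$ of $a$.

Acceptance has probability tending to one and is invariant under both exchanges. The exchanges therefore preserve the law and act additively on $\xi$, and different pairs are independent. Step 1 applies with $M^0=W$. On acceptance,

$$B_{ii}^0=\frac2n\,\zeta'\{A_\infty't_2A_\infty+o(\|t_2\|)\}\tilde\zeta,$$

since $K(j/\ell)\to1$ for each $j$. As in (5.5) and (5.6), Cramér's condition gives $\|\sin(B_{ii}^0/2)\|_2\ge c\min(1,\|t_2\|/n)$. The sum in (5.9) is at least $cn^{2\gamma}/(\log n)^5$.

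*Step 3: $\|t_2\|<b^{1/2}n^\gamma$.* The second alternative in (4.1) now holds. Put $\lambda=\min(1,\|t_1\|/\sqrt n)$, and take $L=\lceil n^\gamma/\lambda^2\rceil\le2n^{1-5\gamma}$ equally spaced sites in $[n/4,3n/4]$. With independent signs $\varsigma_a$, replace $\xi+y$ by

$$x^0+\tfrac12\sum_a\varsigma_au^a,\qquad x^0=\xi+y+\tfrac12\sum_au^a.$$

By Lemmas 5.2 and 5.5(i), $[x^0]\le2n^\gamma$ outside an event of negligible probability. The phase is a constant plus $\sum\theta_a\varsigma_a+Z$, where $Z=\sum_{a<e}\beta_{ae}\varsigma_a\varsigma_e$ and

$$\Big|\theta_a-\frac{t_1'\bar U^a}{2\sqrt n}\Big|\le C\|t_2\|n^{\gamma-1/2}(b^{-1/2}+n^{-\eta})=o(\lambda).$$

The last equality uses $\lambda\ge n^{3\gamma-1/2}$ and $\|t_2\|\le n^{(1+\eta)/2}\lambda$. By (5.5), Lemma 5.5(ii) and Hoeffding's inequality, $\sum\sin^2\theta_a\ge cL\lambda^2\ge cn^\gamma$ outside an event of negligible probability. By (5.1),

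$$\sum\beta_{ae}^2\le Cm\|t_2\|^2L^2/(n^2b)\le n^{-7\gamma}.$$

Bonami's inequality gives $E_\varsigma|Z|^k\le C_kn^{-3\gamma k}$. Expand $e^{\iota Z}$ to order $k-1$. Each of the polynomially many resulting monomials involves fewer than $2k$ signs. Its expectation against $e^{\iota\sum\theta_a\varsigma_a}$ is bounded by the product of $|\cos\theta_a|$ over the other sites, hence by $C_ke^{-cn^\gamma}$. As $k$ is arbitrary, the assertion follows.

*Step 4: the Gaussian transforms.* The process $\sqrt nG_1$ of Lemma 5.3 satisfies (C.7)(c), and is truncated with negligible probability. Condition on $G_2$ and use Lemma 5.2. Steps 1–3 show that $f(y)=Ee^{\iota F_t(G+y)}$ is negligible for $[y]\le n^\gamma/2$.

Near $0$, the partial derivatives of $f$ of any fixed order are bounded by a fixed power of $n$. Difference quotients with step $n^{-B}$, for arbitrary $B$, show that they are negligible at $0$. Finally, $\hat\nu_0(t)=f(0)$ and $\hat\nu(t)=\mathcal Pf(0)$. $\square$

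5.3. *Proofs of the results from Section 3.* Write $h=h(\mu)$, and assume that its first coordinate is nonzero. Write $T^*=N/v(V)$, where $v(x)=\max(x,n^{-1})^{1/2}$, the numerator $N$ depends only on $S$, and $V$ is linear in $Q$.

PROOF OF THEOREM 3.1. Choose $\eta<\delta/(2p)$, and apply Theorem 4.1 with $\delta/2$. Put $\epsilon_n=n^{1-p/2+\delta/2}$. We may take $\gamma_1\le\eta/20$ as small as we wish, and we take $\gamma$ to be a sufficiently small multiple of $\gamma_1$. Constants multiplying $\gamma$ or $\gamma_1$ below depend only on $d$ and $s$.

*Step 1: localization.* If $b\le n^{\gamma_1}$, let $\psi(Y)$ be a fixed smooth cutoff, equal to one near the origin, evaluated at $Y/n^\gamma$. If $b>n^{\gamma_1}$, let $\psi$ be the product of such a cutoff in $S/n^\gamma$ and a fixed cutoff in $Q$ near $\Sigma_\infty$. Choose the latter so that $V\asymp1$ on the support.

In the second case, $EQ(G)\to\Sigma_\infty$. Also, by (5.1) and the equivalence of moments of Gaussian polynomials,

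$$\|Q(G)-EQ(G)\|_q=O(b^{-1/2})\qquad\text{for every }q.\tag{5.10}$$

In the first case use (5.2) and Lemma 5.2. Either way $\nu_0(\psi<1)$ is negligible, and so is $|\nu|(\psi<1)$ by (5.3). The transform $\hat\psi$ has bounded $L^1$ norm and negligible mass outside $\|t\|\le n^{\gamma_1}$. Since $\nu$ has total mass one, Theorem 4.1 gives $\nu_1(1-\psi)=O(\epsilon_n)$.

*Step 2: the test functions.* For $|z|\le n^{-1/4}$, put

$$g_z=\psi\,\mathbb 1\{N\le z+u\,v(V+z\operatorname{sgn}u)\}.$$

This increases with $z$. On the support of $\psi$, we may use $N$ and $V$ as coordinates in place of $S_1$ and $Q_{11}$, with Jacobian of order one. The boundary is a monotone curve in the $(N,V)$ plane, and changing $z$ translates it. Hence, uniformly in $u$,

$$\int g_z\,dY\le n^{C\gamma},\qquad\int|g_z-g_{z'}|\,dY\le n^{C\gamma}|z-z'|.\tag{5.11}$$

If $b>n^{\gamma_1}$, we also have, for every $k$,

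$$|\hat g_z(t)|\le C_kn^{C\gamma}\{n^{C\gamma}(1+\|t_1\|)/\|t_2\|\}^k.\tag{5.12}$$

For $|u|>n^{2\gamma}$ this is clear, since $g_z$ is $0$ or $\psi$. Otherwise, use $Z=N-z-u\,v(V+z\operatorname{sgn}u)$ as a coordinate in place of $S_1$. Its derivative in $S_1$ is bounded away from zero, and its derivatives of any fixed order are $O(n^{2\gamma})$. So the $k$th derivatives of $S_1$ in the new coordinates are $O(n^{C\gamma k})$. The indicator now depends on $Z$ alone. Integrating by parts $k$ times in $Q$ gives (5.12).

Suppose $\|t\|>n^{\gamma_1}$ and (4.1) fails. This is impossible if $b\le n^{\gamma_1}$. If $b>n^{\gamma_1}$, it forces $\|t_2\|\ge n^{\gamma_1/2}(1+\|t_1\|)$, and then $\hat g_z(t)$ is negligible by (5.12).

*Step 3: smoothing.* Let $\mathsf k$ be a fixed smooth probability density, rescaled to have support in the ball of radius $\varrho=n^{-A_0}$. Put $g_z^\varrho=g_z*\mathsf k$. The tail of $\hat{\mathsf k}$ beyond $n^{A_0+1}$ is negligible. By Step 2 and Theorem 4.2, for each $\lambda\in\{\nu_0,\nu_1,\nu\}$,

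$$\lambda(g_z^\varrho)=c_d\int_{\|t\|\le n^{\gamma_1}}\hat g_z(t)\hat{\mathsf k}(t)\hat\lambda(t)\,dt+\text{negligible},\tag{5.13}$$

where $c_d$ is the constant of Fourier inversion. With (5.11) and Theorem 4.1, this yields

$$|(\nu_1-\nu)(g_0^\varrho)|\le n^{C\gamma_1}\epsilon_n,\qquad|\nu_i(g_z^\varrho-g_{z'}^\varrho)|\le n^{C\gamma_1}|z-z'|+\text{negligible}\quad(i=0,1).\tag{5.14}$$

The functions $N$ and $V$ are $n^{C\gamma}$-Lipschitz near the support of $\psi$. Hence

$$g^\varrho_{z-n\varrho}-C\varrho\le g_z\le g^\varrho_{z+n\varrho}+C\varrho.$$

So $\nu_i(|g_z-g_z^\varrho|)\le n^2\varrho$ for $i=0,1$. By (5.3), a sufficiently large $A_0$ makes $|\nu|(|g_0-g_0^\varrho|)\le n^{-p}$. Since $\nu(g_0)$ differs negligibly from $\Psi_n(u)$, we obtain

$$|\nu_1(g_z)-\Psi_n(u)|\le n^{C\gamma_1}(\epsilon_n+|z|).\tag{5.15}$$

Outside an event of probability $O(n^{1-p/2+p\eta})$, no truncation occurs and $\xi$ differs negligibly from $(X_j/\sqrt n)_{j\le n}$. On the support of $\psi$, Taylor's theorem then puts the numerator and the variance estimate in (1.1) within $z_n=n^{-(s-1)/2+C\gamma}$ of $N$ and $V$. By Step 1,

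$$\nu_1(g_{-z_n})-C\epsilon_n\le P(T_n\le u)\le\nu_1(g_{z_n})+C\epsilon_n.$$

Since $s-1\ge p-2$, the theorem follows from (5.15) when $\gamma_1$ is small. $\square$

PROOF OF THEOREM 3.2. In the preceding proof take $\gamma_1<\kappa/4$. Put $\Sigma_n=EQ(G)=E\hat\Sigma_n$ and $D=Q-\Sigma_n$, and let $\phi_n$ be the density of $S(G)$. For $\|t\|\le n^{\gamma_1}$, replace $e^{\iota\operatorname{tr}(t_2D)}$ by its Taylor polynomial of a large fixed degree $k$. By (5.10), this changes $\hat\nu(t)$ by $O(n^{-p})$.

For each multi-index $|\beta|\le k$, a Gaussian integration defines a polynomial $q_{j\beta}$ by

$$\frac1{\beta!}E\big\{\mathcal P_j(e^{\iota t_1'S}D^\beta)\big\}(G)=n^{-j/2}\int e^{\iota t_1'S}q_{j\beta}(S)\phi_n(S)\,dS.$$

Its coefficients are bounded, because $|\mathcal P_j|=O(n^{-j/2})$ and the partial derivatives of $D$ have bounded moments. Its parity is $(-1)^j$.

We have $q_{00}=1$, and $q_{0\beta}=E(D^\beta\mid S)/\beta!$ has coefficients $O(b^{-1})$ for $\beta\ne0$. For $|\beta|\ge2$ this follows from (5.10). For $|\beta|=1$, note that $E(D\mid S)$ is the centered version of $Q(E(G\mid S))$. Since $E(G_j\mid S)=O(\|S\|/n)$, the bound follows from (5.1).

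Insert this approximation of $\hat\nu$ in (5.13), where $\hat{\mathsf k}(t)=1+O(\varrho\|t\|)$. The approximation has Gaussian decay in $t_1$ and polynomial growth in $t_2$. By (5.12), the integral may be extended to all $t$ with negligible error. Fourier inversion gives

$$\Psi_n(u)=\sum_{j\le s-2}\sum_{|\beta|\le k}n^{-j/2}\,\partial_Q^\beta\Big\{\int_{T^*(S,Q)\le u}\psi\,q_{j\beta}\,\phi_n\,dS\Big\}\Big|_{Q=\Sigma_n}+O(n^{-p+C\gamma_1}).$$

It remains to apply the change of variables of Bhattacharya and Ghosh (1978). On the support of $\psi$, $T^*$ is a smooth function of $(S,Q,n^{-1/2})$, equal to $h'S/(h'Qh)^{1/2}$ when the last argument is zero. Use $T^*$ in place of $S_1$ and expand in $n^{-1/2}$ through total order $s-2$. The remainder, with its $Q$-derivatives, is $O(n^{-(s-1)/2+C\gamma})$, and the cutoff can be removed from each term.

Each term is a Gaussian integral of a polynomial over $\{h'S\le u(h'Qh)^{1/2}\}$, or a $Q$-derivative of one. The leading term is $\Phi(u/e_n)$. Every other term has total mass zero, and is therefore a polynomial times $\phi(u/e_n)$. The parities follow because $T^*$ changes sign when both $S$ and $n^{-1/2}$ do. Theorem 3.1 completes the proof. $\square$

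PROOF OF THEOREM 3.3. Here $N=h'S$, $V=h'Qh$ and $V(G)=\sum_i\lambda_iZ_i^2$, with independent standard normal $Z_i$ and $\lambda_1\ge\lambda_2\ge\dots\ge0$. We first show that

$$\liminf_n\sum_{i\ge k}\lambda_i>0\qquad\text{for every }k.\tag{5.16}$$

Put $\tau^2=h'\Sigma_\infty h$, and pass to a subsequence with $b\to b_\infty$. If $b_\infty=\infty$, then $\sum\lambda_i\to\tau^2$ and $\sum\lambda_i^2\to0$, which suffices.

If $b_\infty<\infty$, the kernel $K(b_\infty(x-y))$ on $(0,1)^2$ has infinite rank. Otherwise it would equal $\sum f_i(x)g_i(y)$ almost everywhere, with finitely many linearly independent $f_i$ and $g_i$. As $\partial_x+\partial_y$ annihilates it, their spans would be closed under distributional differentiation. They would be exponential polynomials, which is impossible since $z_*<b_\infty$.

So this kernel is positive definite on some $k$-dimensional space of smooth, compactly supported functions $f$ of mean zero. Let $\Gamma$ be the covariance matrix of $(h'X_j)_{j\le n}$, and put $f_n=(f(j/n)/\sqrt n)_{j\le n}$. Then $\|\Gamma^{1/2}f_n-\tau f_n\|\to0$. Also $\|M/n\|=O(1)$, and $f_n'Mf_n/n$ converges to the quadratic form of the kernel. The minimax principle gives $\liminf\lambda_k>0$, proving (5.16).

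By (5.16), the $k$th elementary symmetric function of the $\lambda_i$ is bounded below. Hence

$$Ee^{-tV(G)}=\prod_i(1+2t\lambda_i)^{-1/2}\le C_kt^{-k/2},$$

and every negative moment of $V(G)$ is bounded for large $n$.

Let $e$ be the vector with all $n$ entries equal to $h/(n\|h\|^2)$. By Lemma 5.3 and the Cauchy–Schwarz inequality applied to the convolution of $a$ with the coefficients of $q$,

$$\operatorname{Var}(a'G)\ge cn^{-2}\Big\|\sum_ja_j\Big\|^2\ge\sigma^2(a'e)^2$$

for a constant $\sigma>0$. So $G=G^\perp+\sigma Z_0e$, with $Z_0$ standard normal and independent of $G^\perp$. Adding $e$ increases $N$ by one and leaves $V$ unchanged.

Let $\psi_1$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. By (5.3), inserting $\psi_1(nV)$ in (3.1) causes a negligible change. Up to this error, $\Psi_{j,n}(u)$ is therefore

$$E\Big[\mathcal P_j\Big\{\psi_1(nV)\,\Phi\Big(\frac{u\sqrt V-N}{\sigma}\Big)\Big\}\Big](G^\perp).$$

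For $1\le i$ and $k\le i$, we have $|u|^k|\Phi^{(i)}((u\sqrt V-N)/\sigma)|\le C(1+|N|)^kV^{-k/2}$. Also $n^k|\psi_1^{(k)}(nV)|\le CV^{-k}$. Thus every partial derivative of the expression in braces has bounded expectation, uniformly in $u$. The bound on $\Psi_{j,n}$ follows from $|\mathcal P_j|=O(n^{-j/2})$.

Finally, $\mathcal P_1(-\partial)\varphi_n$ is odd and $\{|T^*|\le u\}$ is symmetric. So the term with $j=1$ vanishes for two-sided events. For $p>4$, Theorem 3.1 gives the last assertion. $\square$

PROOF OF THEOREM 3.4. Let $\varepsilon_j$ be zero with probability $1/2$, and otherwise uniform on $[1,2]$. In this proof $\mu=E\varepsilon_0=3/4$. Starting from $X^{(0)}=\varepsilon$, we modify the process along a rapidly increasing sequence $n_1<n_2<\cdots$.

At stage $k$, put $n=n_k$, $Z=X^{(k-1)}$ and $L=\lceil C\log n\rceil\ge4\ell$, with $C$ large. Inductively, $Z_j$ depends on finitely many innovations, vanishes when $\varepsilon_j=0$, and otherwise lies in $[1/2,5/2]$.

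Call $j$ a *pivot* if $\varepsilon_{j-\ell}=0$ and $\varepsilon_j\varepsilon_{j+1}\varepsilon_{j+\ell+1}\ne0$. No two pivots are $\ell$ or $\ell+1$ apart. Suppose that, at finitely many pivots $j$, we add $r_j$ to $Z_j$ and subtract it from $Z_{j+1}$. All terms quadratic in the $r_j$ then cancel, and $\sum_{|i-j|\le\ell}Z_iZ_j$ changes by exactly $-2\sum_jr_jZ_{j+\ell+1}$.

For parameters $0\le a_0\le C\sqrt n$ and $|a-a_0|\le Cn^{-2}$, put

$$q_i=Z_i\Big(Z_i+2\sum_{r=1}^\ell Z_{i-r}\Big),\qquad q_i^*=aZ_i+n^{-2}\lfloor n^2(q_i-a_0Z_i)\rfloor.$$

Assign each $i$ to the nearest pivot, breaking ties to the left, provided it is within distance $L$. Define $r_j$ by

$$-2r_jZ_{j+\ell+1}=\sum_{i\text{ assigned to }j}(q_i^*-q_i),$$

and let $X^{(k)}$ be the result of these transfers at all pivots.

Then $|X_j^{(k)}-Z_j|\le1/n_k$, and $X_j^{(k)}$ depends on innovations within distance $C\log n_k$. So $X=\lim X^{(k)}$ is bounded and satisfies (C.2). The transfers have sum zero. Hence $EX_0=\mu$, $\Sigma_\infty=\operatorname{Var}\varepsilon_0$ and $\Delta=\varepsilon_0^\circ-\varepsilon_0$. Thus (C.1)–(C.5) hold.

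We now choose $a_0,a$ at stage $k$. Condition on $\varepsilon_i=0$ for all $i$ within $2L$ of $0$ or $n$, an event of probability at least $n^{-C}$. Each nonzero site in $[1,n]$ has, within distance $L$, at least $cL$ independent chances of probability $1/16$ of finding a pivot. So all these sites are assigned, with conditional probability tending to one.

In that event, $x=\sqrt n(\bar X_n-\mu)$ is the same for $X^{(k)}$, $Z$ and $\varepsilon$. With the nonrandom number $d_n=2(2\ell+1)-\mathbf 1'W\mathbf 1/n$, the variance estimator for $X^{(k)}$ is

$$\hat\Sigma_n=\frac1n\sum_{i=1}^nq_i^*-d_n\bar X_n^2=w+vx-\frac{d_nx^2}n,$$

where

$$v=\frac{a-2d_n\mu}{\sqrt n},\qquad w=a\mu-d_n\mu^2+n^{-3}\sum_{i=1}^n\lfloor n^2(q_i-a_0Z_i)\rfloor.$$

With conditional probability bounded below, we also have $1\le x\le2$, and the variance estimator $\hat\Sigma_n(Z)$ of $Z$ is within a factor two of $\operatorname{Var}\varepsilon_0$. This follows from the central limit theorem and the finite range of $Z$, since the conditioning affects only $O(L)$ bounded observations.

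Fix such a sample and put $D=vx+2w$. When $a=a_0$,

$$D=2\hat\Sigma_n(Z)+2d_nx^2/n-vx+O(n^{-2}).$$

Thus $D=O(n^{-2})$ and $v\asymp1$ for an interval of values $a=a_0$ of length $n^{-2}$. For fixed $a_0$, $D$ is linear in $a$ with slope $2\mu+o(1)$. So, for $0<\varrho\le n^{-2}$, the parameters with $|D|\le\varrho$ and $v\asymp1$ have area at least $cn^{-2}\varrho$. The whole parameter region has area at most one. By Fubini's theorem, some nonrandom $(a_0,a)$ makes all these events occur with unconditional probability at least $n^{-C}\varrho$.

On this event $-w\asymp1$, $T_n>0$, and

$$T_n^{-2}=-\frac{v^2}{4w}-\frac{d_n}n+\frac{D^2}{4wx^2}.$$

Here $v$ and $d_n$ are nonrandom, $w$ takes $O(n^3)$ values, and the last term is $O(\varrho^2)$. Hence $T_n$ falls in some interval of length $C\varrho^2$ with probability at least $n^{-C_1}\varrho$, where $C_1$ depends on neither $k$ nor $\varrho$.

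Take $\varrho=n^{-C_1-2}$, and choose the later stages so that they move $T_n$ by at most $\varrho^2$ on this event. The interval has probability at least $n^{-2C_1-2}$, while $F_n$ varies by $O(n^{-2C_1-3})$ across it. The theorem follows with $B_0=2C_1+2$. $\square$

## REFERENCES

BARBOUR, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. *Probab. Theory Related Fields* **72** 289–303.

BHATTACHARYA, R. N. and GHOSH, J. K. (1978). On the validity of the formal Edgeworth expansion. *Ann. Statist.* **6** 434–451.

BICKEL, P. J., GÖTZE, F. and VAN ZWET, W. R. (1986). The Edgeworth expansion for $U$-statistics of degree two. *Ann. Statist.* **14** 1463–1484.

BLOZNELIS, M. and GÖTZE, F. (2022). Edgeworth approximations for distributions of symmetric statistics. *Probab. Theory Related Fields* **183** 1153–1235.

CAI, Z.-J., LU, C. and ZHANG, Z.-S. (2026). Sharp Berry–Esseen bounds for weakly dependent sums under Bartlett studentization. arXiv:2612.05957.

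ERDŐS, L., KRÜGER, T. and SCHRÖDER, D. (2019). Random matrices with slow correlation decay. *Forum Math. Sigma* **7** e8.

GONÇALVES, S. and VOGELSANG, T. J. (2011). Block bootstrap HAC robust tests: The sophistication of the naive bootstrap. *Econometric Theory* **27** 745–791.

GÖTZE, F. (1979). Asymptotic expansions for bivariate von Mises functionals. *Z. Wahrsch. Verw. Gebiete* **50** 333–355.

GÖTZE, F. (1985). Asymptotic expansions in functional limit theorems. *J. Multivariate Anal.* **16** 1–20.

GÖTZE, F. and HIPP, C. (1983). Asymptotic expansions for sums of weakly dependent random vectors. *Z. Wahrsch. Verw. Gebiete* **64** 211–239.

GÖTZE, F. and HIPP, C. (1994). Asymptotic distribution of statistics in time series. *Ann. Statist.* **22** 2062–2088.

GÖTZE, F. and KÜNSCH, H. R. (1996). Second-order correctness of the blockwise bootstrap for stationary observations. *Ann. Statist.* **24** 1914–1933.

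HALL, P. (1987). Edgeworth expansion for Student's $t$ statistic under minimal moment conditions. *Ann. Probab.* **15** 920–931.

JANSSON, M. (2004). The error in rejection probability of simple autocorrelation robust tests. *Econometrica* **72** 937–946.

JIRAK, M. (2025). Weak dependence and optimal quantitative self-normalized central limit theorems. arXiv:2504.14403.

JIRAK, M. and WU, W. B. (2026). Uniform and nonuniform Berry–Esseen bounds for Studentized sums and U-statistics under weak dependence. arXiv:2612.09246.

KIEFER, N. M. and VOGELSANG, T. J. (2005). A new asymptotic theory for heteroskedasticity-autocorrelation robust tests. *Econometric Theory* **21** 1130–1164.

LAHIRI, S. N. (1996). On Edgeworth expansion and moving block bootstrap for studentized $M$-estimators in multiple linear regression models. *J. Multivariate Anal.* **56** 42–59.

LAHIRI, S. N. (2010). Edgeworth expansions for studentized statistics under weak dependence. *Ann. Statist.* **38** 388–434.

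SUN, Y., PHILLIPS, P. C. B. and JIN, S. (2008). Optimal bandwidth selection in heteroskedasticity-autocorrelation robust testing. *Econometrica* **76** 175–194.

VELASCO, C. and ROBINSON, P. M. (2001). Edgeworth expansions for spectral density estimates and studentized sample mean. *Econometric Theory* **17** 497–539.

ZHANG, X. and SHAO, X. (2013). Fixed-smoothing asymptotics for time series. *Ann. Statist.* **41** 1329–1349.
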